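\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\KL}[2]{D_{\mathrm{KL}}(#1\,\|\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ma}{\mathbf{A}}
\newcommand{\mb}{\mathbf{B}}
\newcommand{\mj}{\mathbf{J}}
\newcommand{\mm}{\mathbf{M}}
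\newcommand{\id}{\mathbf{I}}
\newcommand{\msig}{\boldsymbol{\Sigma}}
\newcommand{\Step}{\texttt{Step}}
\newcommand{\law}{\mathrm{law}}

\title{A Euclidean Reduction and Faster Logconcave Sampling\\ in Every Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sampling from a density proportional to $\exp(-F-r)$, where $F$ is convex and $G$-Lipschitz and $r$ is a known $\mu$-strongly convex regularizer, both in an arbitrary norm on $\R^d$. For non-Euclidean norms, the best known query bounds without polynomial dependence on $d$ scale as $G^2/\mu$, even from a warm start. We show that, given warm starts, the problem reduces to polylogarithmically many \emph{Euclidean} sampling problems, with only a polylogarithmic loss in $G^2/\mu$. The reduction learns a suitable ellipsoid by averaging inverse Hessians of $r$ at logarithmically many points. Together with a nonreversible Euclidean sampler, it yields an algorithm making $\tO(G/\sqrt\mu)$ first-order queries from warm starts, for every norm and every regularizer. With no warm start, we obtain $\tO((G/\sqrt\mu)^{7/4})$ queries at constant accuracy, against a lower bound of $\Omega(G/\sqrt\mu)$.
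\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a convex function $F$ is $G$-Lipschitz and a regularizer $r$ is $\mu$-strongly convex, in the same norm. Mirror descent \cite{NY83} minimizes $F+r$ at a cost that depends on the norm only through the ratio
\[L:=G/\sqrt\mu.\]
The corresponding sampling problem is to draw from $\pi\propto\exp(-F-r)$. It arises for posteriors with Lipschitz losses, and for the regularized exponential mechanism of private optimization \cite{GLL22,GLLST23a}. One would like its complexity to be independent of the norm as well.

\paragraph{Non-Euclidean samplers.} Replacing the norm by the closest Euclidean one can increase $L$ by a factor of $\sqrt d$. For this reason, samplers for general norms have been built from scratch, by discretizing a mirror diffusion \cite{AC21} or by generalizing the proximal sampler of \cite{LST21}. Gopi, Lee, Liu, Shen and Tian \cite{GLLST23b} took the second route. For regularizers that are multiples of a log-Laplace transform (LLT), their sampler uses about $L^4$ value queries from a warm start. Gu, Shi and Tian \cite{GST26} lowered this to $L^2$.

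Two questions remain. First, must every Euclidean sampling result be reproved for general norms, or is there a general way to transfer such results? Second, can gradients beat $L^2$ in general norms? This bound is optimal for stochastic value queries \cite[Appendix A]{GLLST23b}. It is also the number of steps of length $1/L$ that a diffusive walk needs to travel a unit distance. Improving on it is a nonsmooth counterpart of the acceleration question that closes \cite{GLLST23b}.

\paragraph{Our approach.} No single ellipsoid fits the norm, but each target $\pi$ has one that fits it. The Brascamp--Lieb inequality places the covariance ellipsoid of $\pi$ inside the ball of radius $1/\sqrt\mu$, so $F$ is $L$-Lipschitz in the Euclidean norm which that ellipsoid defines. By the Kannan--Lov\'asz--Simonovits (KLS) inequality, $\pi$ has a bounded Poincar\'e constant in the same Euclidean norm. The difficulty is that the covariance depends on the unknown $F$, and an empirical covariance matrix is singular until it uses $d$ samples. We show that polylogarithmically many samples determine an equally useful ellipsoid, because the Hessian of $r$ at each sample carries full-rank information.

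\subsection{Our results}

We count queries that return a value and a subgradient. As in the query bounds of \cite{GLLST23b}, computations that involve only $r$ and the norm are not charged. The notation $\tO$ hides polylogarithmic factors in all parameters except the warmness $\beta$, and we write $\Delta:=\log(e\beta)$.

\paragraph{Reduction to Euclidean sampling.} Theorem~\ref{thm:reduction} samples $\pi$ to total variation $\delta$ using $O(\log d\,\log\frac d\delta)$ independent draws from a $\beta$-warm distribution and $\tO(\Delta)$ calls to a Euclidean sampler. Each call is an instance of the same problem in a Euclidean norm, with ratio $O(L\Delta^{3/2})$. The regularizer is arbitrary, and need not be an LLT or self-concordant. Since $F$ is accessed only through these calls, any Euclidean sampler that accepts a known convex term can be plugged in, whatever its oracle model. In particular, when warm starts are available, the $\mathrm{poly}(d)$ overhead of Euclidean methods discussed in \cite{GLLST23b} can be avoided.

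\paragraph{A quadratic speedup from warm starts.} Theorem~\ref{thm:warm} gives a high-accuracy sampler making $\tO(L\Delta^3)$ first-order queries, in every norm. For polynomially bounded $\beta$, this is the square root of the previous bound, at the price of using subgradients as well as values. If $F$ is an average of $n$ functions that are queried one at a time, the bound is $\tO((n+\sqrt n\,L)\Delta^3)$.

\paragraph{A subquadratic bound without a warm start.} Theorem~\ref{thm:cold} makes no assumption on initialization and uses $\tO(L^{7/4}\delta^{-3/4})$ queries. To our knowledge, it is the first bound for general norms that is polynomially smaller than $L^2$ and has no polynomial dependence on $d$. Appendix~\ref{app:lb} records a lower bound of $\Omega(L)$ in this setting. We do not close the gap between the exponents $1$ and $\frac74$, and the lower bound does not apply to algorithms that receive warm starts.

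\subsection{Our techniques}

\paragraph{Learning an ellipsoid.} The Brascamp--Lieb inequality bounds the covariance of $\pi$ by $\E_\pi[\nabla^2r(x)^{-1}]$. We want to replace this expectation by an average over a few warm points. There are two obstacles: the expectation may be carried by rare points, and a warm distribution may live entirely where $\nabla^2r$ is huge. Lemma~\ref{lem:key} handles both. It lower bounds the mean of a \emph{truncated} inverse Hessian after one Gaussian proximal step, in a form suited to matrix concentration. The proof uses optimal transport to build two perturbations of the output that are hard to tell apart, yet are separated in any prescribed direction. With this lemma, each round doubles the quality of the ellipsoid.

\paragraph{Implementing the Euclidean steps.} We follow the Hamiltonian flow of the known part of the potential and let $F$ act through random reflections. To prevent the reflections from making the motion diffusive, we add a coordinate whose velocity tracks the rate of change of $F$, and reflect off a softened epigraph. The curvature of this soft wall appears in Bochner's identity and pays for the variance of the reflections. The process then relaxes in constant time, with about $L$ reflections per unit time.

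\paragraph{Cold starts.} A Gibbs sampler for $e^{-r}$, interleaved with $\tO(T)$ mirror descent steps on $F$, reaches KL divergence $O(L^2/T)$. For $T\ll L^2$ its output may be far from a sample. It is still useful, because our warm-start bound is polynomial in $\log\beta$. Balancing $T$ against $L(L^2/T)^3$ gives the exponent $\frac74$.

\subsection{Prior work}

\paragraph{Proximal and mirror sampling.} The Gaussian proximal step is from \cite{LST21}, and we use its analysis in \cite{CCSW22}. Euclidean samplers with about $L^2$ queries and an arbitrary known convex term appear in \cite{GLL22,LC26}. The closest non-Euclidean results are \cite{GLLST23b,GST26}. Our initialization, Proposition~\ref{prop:init}, is a composite variant of the low-accuracy guarantee of Ahn and Chewi \cite[Theorem 3]{AC21}, with the Gibbs step of \cite{GLLST23b} in place of their diffusion.

\paragraph{Nonreversible sampling.} Our Euclidean subroutine combines a Hamiltonian flow with the reflections of the bouncy particle sampler \cite{BVD18}, as in \cite{VBDD17,ADNR21}. Its analysis follows the $L^2$ approach to hypocoercivity \cite{DMS15,LW22}. Recent work on Euclidean acceleration includes entropic rates for idealized randomized Hamiltonian Monte Carlo \cite{MW26,MSWW26} and reflected proximal algorithms \cite{CCLZ26,YGC26}. Our contribution concerns general norms. We prove the Euclidean guarantee that we need, since it must be dimension-free and must allow a nonsmooth $F$ and an arbitrarily ill-conditioned known term.

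\paragraph{Preconditioning.} Nonasymptotic guarantees for preconditioners based on the empirical covariance or Fisher information are given in \cite{HMN26}. Applying the Brascamp--Lieb inequality after a Gaussian observation, as we do, is an idea from stochastic localization \cite{Eld13}. We use the recently proved KLS inequality \cite{BKL26,BK26}. The earlier bound of \cite{Kla23} would cost only further powers of $\log d$.

\section{Preliminaries}\label{sec:prelims}

\paragraph{General notation.} We write $\norm\cdot$ for the given norm, $\norm\cdot_*$ for its dual, $|\cdot|$ for the $\ell_2$ or Frobenius norm, and $|v|_{\mm}^2:=v^\top\mm v$. The letters $c,C$ denote positive universal constants that may change between occurrences. A distribution $\rho$ is \emph{$\beta$-warm} for $\pi$ if $\rho\le\beta\pi$. A distribution is \emph{isotropic} if it has mean zero and identity covariance. Wasserstein distances $W_1,W_2$ are taken in $\ell_2$. The Bregman divergence of $V$ is $D_V(u,x):=V(u)-V(x)-\ip{\nabla V(x)}{u-x}$.

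\begin{problem}\label{prob:main}
Let $r:\R^d\to\R\cup\{\infty\}$ be a known closed function that is $\mu$-strongly convex in $\norm\cdot$ and whose domain has nonempty interior. Let $F=\frac1n\sum_{i=1}^nf_i$, where each $f_i:\R^d\to\R$ is convex and $G$-Lipschitz in $\norm\cdot$. A query $(i,x)$ returns $f_i(x)$ and a subgradient $\nabla f_i(x)$. The goal is to sample from $\pi\propto\exp(-F-r)$.
\end{problem}

Constraints are included in $r$, and $n=1$ gives the usual first-order oracle. By rescaling the norm, we assume $\mu=1$ and $G=L$. We also assume $L\ge1$, $d\ge2$ and $\delta\le\frac12$.

\paragraph{Log-Laplace transform.} The LLT of $\varphi$ is $\psi(x):=\log\int e^{\ip xy-\varphi(y)}\,dy$. It normalizes the densities $\cD_x(y):=e^{\ip xy-\varphi(y)-\psi(x)}$, which have mean $\nabla\psi(x)$ and hence satisfy
\begin{equation}\label{eq:klbreg}
\KL{\cD_x}{\cD_u}=D_\psi(u,x).
\end{equation}
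Every regularizer can be approximated by a multiple of an LLT, as we prove in Appendix~\ref{app:smooth}.

\begin{lemma}\label{lem:smooth}
Let $\zeta>0$. For every sufficiently small $\alpha>0$, there is an LLT $\psi$, independent of $F$, such that $\alpha\psi$ is smooth on $\R^d$, has bounded Hessian, and is $\frac12$-strongly convex in $\norm\cdot$. Moreover, the density $\tilde\pi\propto\exp(-F-\alpha\psi)$ satisfies $\pi\le(1+\zeta)\tilde\pi$.
\end{lemma}

Passing from $\pi$ to $\tilde\pi$ costs $\zeta$ in total variation and changes $L$ and $\beta$ by constant factors. \emph{From now on we therefore assume that $r=\alpha\psi$ is smooth, has bounded Hessian, and is $1$-strongly convex.} No bound below depends on $\alpha$ or on the size of the Hessian.

\paragraph{Functional inequalities.} In the next four facts, $p\propto e^{-V}$ is a logconcave density on $\R^d$.

\begin{fact}[KLS inequality, {\cite[Theorem 1.1]{BKL26}}]\label{fact:kls}
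If $p$ has covariance $\msig$, then $\Var_pf\le C_{\mathrm{KLS}}\,\E_p|\nabla f|_{\msig}^2$ for all locally Lipschitz $f$, where $C_{\mathrm{KLS}}$ is universal.
\end{fact}

\begin{fact}[\cite{BL76}]\label{fact:bl}
If $V-W$ is convex, where $W$ is $C^2$ with positive definite Hessian, then $\Var_pf\le\E_p|\nabla f|^2_{(\nabla^2W)^{-1}}$.
\end{fact}

\begin{fact}[{\cite[Propositions 9.3.2 and 9.3.9]{AGS08}}]\label{fact:geo}
Let $S_0,S_1$ be the $W_2$-optimal maps from $p$ to distributions $\rho_0,\rho_1$ with finite second moments. For $z\sim p$ and $s\in[0,1]$, the law $\rho_s$ of $(1-s)S_0(z)+sS_1(z)$ satisfies $\KL{\rho_s}p\le(1-s)\KL{\rho_0}p+s\KL{\rho_1}p$.
\end{fact}

\begin{fact}[\cite{BL00}; {\cite[Proposition 1]{CE17}}]\label{fact:transport}
If $V$ is differentiable on $\R^d$, then for every distribution $q$ there is a coupling of $u\sim q$ and $x\sim p$ with $\E D_V(u,x)\le\KL qp$.
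\end{fact}

\section{Reduction to Euclidean sampling}\label{sec:reduction}

We define the Euclidean subproblems in Section~\ref{ssec:step}, prove the main estimate in Section~\ref{ssec:key}, and analyze the reduction in Section~\ref{ssec:alg}.

\subsection{Proximal steps and admissible matrices}\label{ssec:step}

For a positive definite $\mb$, the proximal step $\Step(x,\mb)$ draws $y\sim\Nor(x,\mb)$ and returns a sample from
\[\pi_y(x')\propto\pi(x')\exp\big(-\tfrac12|x'-y|^2_{\mb^{-1}}\big).\]
This is a Gibbs update, so it preserves $\pi$, and therefore it preserves $\beta$-warmness.

\begin{fact}[{\cite[Theorem 4]{CCSW22}}, after a linear change of variables]\label{fact:prox}
If $\Var_\pi f\le\E_\pi|\nabla f|_{\mb}^2$ for all $f$, then $\Step(\cdot,\mb)$ divides the $\chi^2$ divergence to $\pi$ by at least $4$.
\end{fact}

\begin{definition}
A positive definite $\mb$ is \emph{$\Gamma$-admissible} if $|g|_{\mb}^2\le\Gamma\norm g_*^2$ for all $g$. Equivalently, by duality, $\norm v^2\le\Gamma|v|^2_{\mb^{-1}}$ for all $v$.
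\end{definition}

If $\mb$ is $\Gamma$-admissible, then sampling $\pi_y$ is an instance of Problem~\ref{prob:main} in the Euclidean norm $|\cdot|_{\mb^{-1}}$. Its regularizer is $1$-strongly convex and each $f_i$ is $\sqrt\Gamma L$-Lipschitz.

Strong convexity of $r$ says that every $\nabla^2r(x)^{-1}$ is $1$-admissible. Averages of these matrices are then $1$-admissible, and by Fact~\ref{fact:bl} so is the covariance $\msig$ of $\pi$. John's theorem gives a $1$-admissible $\ma_0$, depending only on the norm, with $\norm g_*^2\le d\,|g|^2_{\ma_0}$ for all $g$. Hence
\begin{equation}\label{eq:john}
\ma_0\succeq\tfrac1d\msig.
\end{equation}
Our goal is to replace $\frac1d$ by a constant while keeping admissibility.

\subsection{Inverse Hessians after one proximal step}\label{ssec:key}

\begin{lemma}\label{lem:w2}
If $\pi$ is isotropic and $\rho$ is $\beta$-warm for $\pi$, then $W_2(\rho,\pi)\le C\log(e\beta)$.
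\end{lemma}
\begin{proof}
A Poincar\'e inequality implies exponential concentration \cite{GM83}. Thus Fact~\ref{fact:kls} gives $\E_\pi e^{c(f-\E_\pi f)}\le2$ for all $1$-Lipschitz $f$. By Jensen's inequality, any $\gamma$-warm $q$ has $\E_qf-\E_\pi f\le C\log(2\gamma)$. So two $\gamma$-warm distributions are at $W_1$ distance at most $C\log(2\gamma)$. By Markov's inequality, half of their mass can be coupled at distance at most $C\log(2\gamma)$.

Apply this to $\rho$ and $\pi$. The two remainders, once normalized, are $2\beta$-warm, so we may repeat. Stage $k\ge0$ couples mass $2^{-k-1}$ at distance at most $C\log(2^{k+1}\beta)$. Summing the squared costs proves the claim.
\end{proof}

\begin{lemma}\label{lem:key}
There is a universal $c_0\in(0,1)$ with the following property. Let $\pi$ be isotropic, let $\rho$ be $\beta$-warm for $\pi$, and let $\lambda\in(0,1]$. If $\mb\succeq\lambda\Delta^3\id$ and $x$ is the output of $\Step(\cdot,\mb)$ on an input drawn from $\rho$, then
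\[\E\Big[\big(\nabla^2r(x)+\lambda^{-1}\id\big)^{-1}\Big]\succeq c_0\lambda\,\id.\]
\end{lemma}
\begin{proof}
Let $Q$ be the joint law of the output $x$ and the point $y$ drawn by the step. Let $P$ be the joint law under which $x\sim\pi$ and $y\sim\Nor(x,\mb)$. Both have conditional law $\pi_y$ given $y$, and the $y$-marginal of $Q$ is at most $\beta$ times that of $P$. Hence $Q\le\beta P$, and the $x$-marginal $\rho'$ of $Q$ is $\beta$-warm. With $k(x):=\KL{Q(\cdot\mid x)}{\Nor(x,\mb)}$, the chain rule gives
\begin{equation}\label{eq:chain}
\KL{\rho'}\pi+\E k(x)=\KL QP\le\Delta.
\end{equation}

\emph{Two perturbations.} Fix a unit vector $u$. An isotropic logconcave density on $\R$ is at most $1$ and gives mass at least $\frac1e$ to each side of zero \cite[Lemmas 5.4 and 5.5]{LV07}. So the distributions $\pi_\pm$, obtained by conditioning $\pi$ on $\pm\ip u\cdot\ge\frac1{10}$, are $4$-warm. Let $S,S_+,S_-$ be the $W_2$-optimal maps from $\pi$ to $\rho',\pi_+,\pi_-$. Draw $z\sim\pi$, put $x=S(z)$, and draw $y\sim Q(\cdot\mid x)$. For a constant $\theta\in(0,1)$ chosen below, set
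\[s:=\theta\sqrt\lambda,\qquad x_\pm:=(1-s)x+sS_\pm(z).\]
Lemma~\ref{lem:w2} gives $\E|S(z)-z|^2\le C\Delta^2$ and $\E|S_\pm(z)-z|^2\le C$. Therefore
\begin{equation}\label{eq:three}
\ip u{x_+-x_-}\ge\frac s5,\qquad \E|x_+-x_-|^2\le Cs^2,\qquad \E|x_\pm-x|^2_{\mb^{-1}}\le\frac{Cs^2\Delta^2}{\lambda\Delta^3}=\frac{C\theta^2}\Delta.
\end{equation}

\emph{Both perturbations are close to $Q$.} Let $Q_\pm$ be the law of $(x_\pm,y)$, and let $\bar y(x)$ be the mean of $Q(\cdot\mid x)$. Expanding the Gaussian density,
\[\KL{Q(\cdot\mid x)}{\Nor(x_\pm,\mb)}=k(x)+\ip{\mb^{-1}(x-\bar y(x))}{x_\pm-x}+\tfrac12|x_\pm-x|^2_{\mb^{-1}}.\]
Fact~\ref{fact:transport}, applied to $\Nor(x,\mb)$, gives $|x-\bar y(x)|^2_{\mb^{-1}}\le2k(x)$. By Cauchy--Schwarz, \eqref{eq:chain} and \eqref{eq:three}, the last two terms have expectation at most $C\theta$. Since $x_\pm$ is a function of $z$, the chain rule and convexity of KL divergence give
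\begin{align*}
\KL{Q_\pm}P&\le\KL{\law(x_\pm)}\pi+\E\,\KL{Q(\cdot\mid x)}{\Nor(x_\pm,\mb)}\\
&\le\KL{\rho'}\pi+s\log4+\E k(x)+C\theta\;\le\;\KL QP+C\theta,
\end{align*}
where the second inequality uses Fact~\ref{fact:geo}. Now $Q_\pm$ and $Q$ have the same $y$-marginal, and $dQ/dP$ depends only on $y$. It follows that
\[\KL{Q_\pm}Q=\KL{Q_\pm}P-\KL QP\le C\theta.\]
By Pinsker's inequality, $Q_\pm$ is within total variation $C\sqrt\theta$ of $Q$.

\emph{A second observation.} Extend each of $Q,Q_+,Q_-$ by a third variable $y'$, equal to the first variable plus independent $\Nor(0,\lambda\id)$ noise. Call the resulting laws $\bar Q,\bar Q_+,\bar Q_-$. Total variation distances are unchanged. Given $(z,y)$, we can couple $y'_+\sim\Nor(x_+,\lambda\id)$ and $y'_-\sim\Nor(x_-,\lambda\id)$ so that, by \eqref{eq:three},
\[\Pr[y'_+\ne y'_-]\le\E|x_+-x_-|/\sqrt\lambda\le C\theta.\]
Let $m(y,y')$ be the conditional mean of $x$ under $\bar Q$, and define the event
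\[\mathcal E:=\Big\{(x,y,y'):|\ip u{x-m(y,y')}|\ge\frac s{10}\Big\}.\]
When $y'_+=y'_-$, the first bound in \eqref{eq:three} forces at least one of the triples $(x_\pm,y,y'_\pm)$ into $\mathcal E$. Thus $\bar Q_+(\mathcal E)+\bar Q_-(\mathcal E)\ge1-C\theta$. For a small enough universal $\theta$, we conclude that $\bar Q(\mathcal E)\ge\frac14$.

Under $\bar Q$, the law of $x$ given $(y,y')$ is proportional to $\pi_y(x)\exp(-|x-y'|^2/2\lambda)$. Apply Fact~\ref{fact:bl} to it with $W=r+|\cdot|^2/2\lambda$, and average over $(y,y')$:
\[\E\Big[u^\top\big(\nabla^2r(x)+\lambda^{-1}\id\big)^{-1}u\Big]\ge\E_{\bar Q}\ip u{x-m(y,y')}^2\ge\frac{s^2}{400}=\frac{\theta^2\lambda}{400}.\]
As $u$ was arbitrary, the lemma holds with $c_0=\theta^2/400$.
\end{proof}

\subsection{Analysis of the reduction}\label{ssec:alg}

Let $C_1:=\max(4,2C_{\mathrm{KLS}})/c_0$.

\begin{algorithm}[ht]
\caption{Sampling through Euclidean proximal steps}\label{alg:main}
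\textbf{Input:} independent draws from a $\beta$-warm $\rho$, accuracy $\delta$, and $N=\lceil C\log\frac d\delta\rceil$ for a large constant $C$.
\begin{algorithmic}[1]
\State $K\gets\lceil\log_2d\rceil$, and $\ma_0\gets$ the matrix in \eqref{eq:john}
\For{$k=1,\dots,K$}
\State Draw fresh $x_1,\dots,x_N\sim\rho$, and set $x'_j\gets\Step(x_j,C_1\Delta^3\ma_{k-1})$ for each $j$
\State $\ma_k\gets\frac1N\sum_{j=1}^N\nabla^2r(x'_j)^{-1}$
\EndFor
\State Draw a fresh $x\sim\rho$, and repeat $x\gets\Step(x,C_1\ma_K)$ for $\lceil\log_2\frac\beta\delta\rceil$ iterations
\State \Return $x$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:reduction}
The output of Algorithm~\ref{alg:main} is within total variation $\delta$ of $\pi$. The algorithm uses $O(\log d\,\log\frac d\delta)$ draws from $\rho$. It accesses $F$ only through $O(\log d\,\log\frac d\delta)$ proximal steps with $O(\Delta^3)$-admissible matrices and $O(\log\frac\beta\delta)$ proximal steps with $O(1)$-admissible matrices.
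\end{theorem}
\begin{proof}
Every $\ma_k$ is $1$-admissible, so only the accuracy needs proof. The algorithm commutes with affine changes of coordinates, so we may analyze it in coordinates where $\pi$ is isotropic.

Put $\lambda_k:=\min(2^k/d,\,c_0/2)$. By \eqref{eq:john}, $\ma_0\succeq\lambda_0\id$. Condition on a value of $\ma_{k-1}$ with $\ma_{k-1}\succeq\lambda_{k-1}\id$, and let $\lambda:=\min(1,4\lambda_{k-1}/c_0)$. The matrices $(\nabla^2r(x'_j)+\lambda^{-1}\id)^{-1}$ are independent and lie between $0$ and $\lambda\id$. By Lemma~\ref{lem:key}, their mean is at least $c_0\lambda\id$. The matrix Chernoff bound \cite[Theorem 1.1]{Tro12} shows that their average is at least $\frac12c_0\lambda\id\succeq\lambda_k\id$, except with probability $de^{-c_0N/8}$. The matrix $\ma_k$ dominates this average. By a union bound over $k$, we have $\ma_K\succeq\frac{c_0}2\id$ with probability at least $1-\frac\delta2$.

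On this event, Fact~\ref{fact:kls} shows that $C_1\ma_K$ satisfies the hypothesis of Fact~\ref{fact:prox}. The last loop then reduces the $\chi^2$ divergence from at most $\beta$ to at most $\delta^2$. This gives total variation at most $\frac\delta2$.
\end{proof}

\section{Implementing the proximal step}\label{sec:euclid}

In this section we sample from a density
\[p(x)\propto\exp\Big(-R(x)-\sum_{i=1}^nh_i(x)\Big).\]
Here $R$ is known and smooth, with bounded Hessian $\nabla^2R\succeq\id$, and each $h_i$ is convex and $\ell$-Lipschitz in $\ell_2$. Let $\kappa:=\max(1,\sqrt n\,\ell)$.

\subsection{A lifted density}

For $z=(x,t)\in\R^d\times\R^n$, define $b(s):=2\log(1+e^s)$ and
\[s_i(z):=h_i(x)-\kappa t_i,\qquad U_0(z):=R(x)+\kappa\sum_it_i,\qquad U(z):=U_0(z)+\sum_ib(s_i(z)).\]
Let $\hat p\propto e^{-U}$. Since $e^{-U}=e^{-R-\sum_ih_i}\prod_ie^{s_i}(1+e^{s_i})^{-2}$, the variables $x,s_1,\dots,s_n$ are independent under $\hat p$. Moreover $x\sim p$, and each $s_i$ is standard logistic.

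Write $a_i:=\nabla s_i=(\nabla h_i(x),-\kappa e_i)$ and $\hat a_i:=a_i/|a_i|$, so that $\kappa\le|a_i|\le\sqrt2\kappa$. The matrix $\mj$ with columns $\nabla h_i(x)/\kappa$ has operator norm at most $1$. The Gram matrix of the $a_i$ is $\kappa^2(\id+\mj^\top\mj)$, so the Gram matrix $\mm$ of the $\hat a_i$ satisfies
\begin{equation}\label{eq:gram}
\mm\preceq2\id.
\end{equation}

\begin{lemma}\label{lem:bochner}
For $g\in C_c^\infty(\R^{d+n})$, let $\cL g:=\Tr\nabla^2g-\ip{\nabla U}{\nabla g}$ and $q_i:=\ip{a_i}{\nabla g}$. With expectations under $\hat p$,
\[\E|\nabla^2g|^2\le\E(\cL g)^2,\qquad\E|\nabla g|^2\le6\,\E(\cL g)^2,\qquad\E\sum_iq_i^2\le8\,\E(\cL g)^2.\]
Moreover, the functions $\cL g$ are dense in the mean-zero subspace of $L^2(\hat p)$.
\end{lemma}
\begin{proof}
If the $h_i$ are smooth, then $\nabla^2U\succeq\sum_ib''(s_i)a_ia_i^\top$, and Bochner's identity gives
\begin{equation}\label{eq:bochner}
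\E(\cL g)^2\ge\E|\nabla^2g|^2+\E\sum_ib''(s_i)q_i^2.
\end{equation}
For general $h_i$, mollify and use dominated convergence, as the gradients are bounded and converge almost everywhere. This proves the first bound.

By Fact~\ref{fact:bl}, $p$ has Poincar\'e constant at most $1$. The logistic law has Poincar\'e constant $4$. Tensorizing in the coordinates $(x,s)$ gives
\[\Var\,g\le\E|\nabla_xg+\mj\nabla_tg|^2+4\kappa^{-2}\E|\nabla_tg|^2\le6\,\E|\nabla g|^2.\]
The second bound follows from $\E|\nabla g|^2=-\E[(g-\E g)\cL g]$ and Cauchy--Schwarz.

The logistic density is $e^{-V}$ with $V'(s)=\tanh\frac s2$ and $V''(s)=b''(s)=\frac12\operatorname{sech}^2\frac s2$. For $q\in C_c^\infty(\R)$ and $w:=qe^{-V/2}$, integration by parts gives
\[\int(q'^2+b''q^2)e^{-V}=\int w'^2+\int\big(\tfrac14V'^2+\tfrac12V''\big)w^2\ge\frac14\int q^2e^{-V}.\]
Apply this to $q_i$ as a function of $s_i$, with $x$ and the other $s_j$ fixed. The vector $a_i$ is then constant, so $|\partial q_i/\partial s_i|^2\le2|\partial_{t_i}\nabla g|^2$. Summing over $i$ gives $\E\sum_iq_i^2\le8\,\E|\nabla^2g|^2+4\,\E\sum_ib''(s_i)q_i^2$. Now \eqref{eq:bochner} yields the third bound.

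Finally, let $f\in L^2(\hat p)$ be orthogonal to every $\cL g$. The distributional Laplacian of $fe^{-U}$ is then $-\mathrm{div}(fe^{-U}\nabla U)\in H^{-1}_{\mathrm{loc}}$, so $f\in H^1_{\mathrm{loc}}$. For a cutoff function $\chi$, we may therefore test with $g=\chi^2f$, which gives $\E\chi^2|\nabla f|^2\le4\,\E f^2|\nabla\chi|^2$. Letting $\chi\uparrow1$ with $\sup|\nabla\chi|\to0$ shows that $f$ is constant.
\end{proof}

\subsection{Mixing of the lifted process}

Consider the process on pairs $(z,v)$ that follows the flow $\dot z=v$, $\dot v=-\nabla U_0(z)$ and, for each $i$, performs the reflection
\[v\gets v-2\ip{\hat a_i}v\hat a_i\qquad\text{at rate}\qquad\omega_i(z,v):=b'(s_i)\ip{a_i}v_+.\]
The flow needs no queries. Since $\nabla U_0$ is Lipschitz and reflections preserve $|v|$, the state and the rates stay bounded on bounded time intervals. So the process is well defined.

\begin{lemma}\label{lem:inv}
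The process preserves $\bar p:=\hat p\otimes\Nor(0,\id)$.
\end{lemma}
\begin{proof}
Fix a time horizon, together with the times and indices of the reflections. The resulting map from initial to final state preserves Lebesgue measure and $U_0+\frac12|v|^2$. The probability density of this reflection pattern is the product of the rates just before the reflections, times $\exp(-\int\sum_i\omega_i)$.

Now reverse the path and negate its velocities. The rates just before the reflections are unchanged. Also, $\omega_i(z,v)-\omega_i(z,-v)$ is the time derivative of $b(s_i)$. This holds at almost every time for almost every initial state, because $h_i$ is differentiable almost everywhere. The ratio of the forward to the reversed pattern density is therefore $\exp(\sum_ib(s_i)|_{\mathrm{start}}-\sum_ib(s_i)|_{\mathrm{end}})=\bar p(\mathrm{end})/\bar p(\mathrm{start})$. Integrating over patterns and initial states proves the claim, since the reversed pattern densities integrate to one.
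\end{proof}

A \emph{round} draws a fresh $v\sim\Nor(0,\id)$, runs the process for an independent exponential time of mean $1$, and keeps only $z$.

\begin{lemma}\label{lem:contract}
If the law of $z$ has bounded density relative to $\hat p$, then a round divides its $\chi^2$ divergence to $\hat p$ by at least $1+22^{-2}$.
\end{lemma}
\begin{proof}
Let $w$ be the density of the final pair $(z,v)$ relative to $\bar p$, and let $\bar w(z)$ be its average over $v$. Norms and inner products of functions in this proof are those of $L^2(\bar p)$. By Lemma~\ref{lem:inv}, the initial $\chi^2$ divergence is at least
\[\norm{w-1}^2=\norm{\bar w-1}^2+\norm{w-\bar w}^2,\]
and the final one is $\norm{\bar w-1}^2$. It suffices to show that $\norm{\bar w-1}\le22\norm{w-\bar w}$.

Fix $g\in C_c^\infty$, and let $\Phi(z,v):=\ip{\nabla g(z)}v$ and $\xi_i:=\ip{\hat a_i}v$. The generator $\cG$ of the process satisfies
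\[\cG\Phi=v^\top\nabla^2g\,v-\ip{\nabla U_0}{\nabla g}-\sum_i2(\xi_i)_+^2\,b'(s_i)q_i.\]
Initially $\Phi$ has mean zero. Since the duration is exponential, Dynkin's formula gives $\ip w{\cG\Phi-\Phi}=0$. All terms are integrable, because the density relative to $\bar p$ stays bounded. Write $\cG\Phi-\Phi=\cL g+\Psi$, where
\[\Psi:=\big(v^\top\nabla^2g\,v-\Tr\nabla^2g\big)-\ip{\nabla g}v-\sum_ib'(s_i)q_i\big(2(\xi_i)_+^2-1\big).\]
For each $z$, the function $\Psi$ has mean zero in $v$. Hence
\begin{equation}\label{eq:virial}
\ip{\bar w-1}{\cL g}=-\ip{w-\bar w}\Psi.
\end{equation}

We next bound $\norm\Psi$. Given $z$, its first two terms have variances $2|\nabla^2g|^2$ and $|\nabla g|^2$. For the third, expand $2\xi_+^2-1$ in orthonormal Hermite polynomials, with coefficients $\gamma_k$ for $k\ge1$. Then $\sum_k\gamma_k^2=\Var(2\xi_+^2)=5$. By \eqref{eq:gram} and the Schur product theorem, every entrywise power $\mm^{\circ k}$ is at most $2\id$. So for any $\eta\in\R^n$,
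\[\E_v\Big(\sum_i\eta_i\big(2(\xi_i)_+^2-1\big)\Big)^2=\sum_{k\ge1}\gamma_k^2\,\eta^\top\mm^{\circ k}\eta\le10|\eta|^2.\]
Using $0\le b'\le2$ and Lemma~\ref{lem:bochner}, we obtain $\norm\Psi\le(\sqrt2+\sqrt6+\sqrt{320})\norm{\cL g}\le22\norm{\cL g}$. Substitute this into \eqref{eq:virial}, and let $\cL g$ approach $\bar w-1$.
\end{proof}

\subsection{Simulation}

\begin{proposition}\label{prop:euclid}
Given a $\beta$-warm start for $p$, we can sample within total variation $\zeta\le\frac12$ of $p$ using $O(n\kappa\log^{3/2}\frac{\beta n\kappa}\zeta)$ expected first-order queries to the $h_i$.
\end{proposition}
\begin{proof}
Given the start $x$, draw independent logistic $s_i$ and compute $t$ with $n$ queries. The resulting $z$ is $\beta$-warm for $\hat p$. By Lemma~\ref{lem:contract}, $m=O(\log\frac\beta\zeta)$ rounds bring it within total variation $\frac\zeta2$ of $\hat p$.

To simulate the rounds, give each index $i$ a Poisson clock of rate $\Lambda$. When it rings, query $h_i$ and reflect with probability $\min(1,\omega_i/\Lambda)$. The simulation can be coupled to agree with the exact process until the latter makes a reflection at one of the excess rates $(\omega_i-\Lambda)_+$. The exact process is $\beta$-warm at all times, its expected duration is $m$, and $\omega_i\le3\kappa(\xi_i)_+$. The probability of disagreement is therefore at most
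\[\beta m\sum_i\E_{\bar p}(\omega_i-\Lambda)_+\le3\beta mn\kappa\exp\Big(-\frac{\Lambda^2}{18\kappa^2}\Big).\]
This is at most $\frac\zeta2$ for some $\Lambda=O(\kappa\log^{1/2}\frac{\beta n\kappa}\zeta)$. The expected number of queries is $n+nm\Lambda$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\Gamma\ge1$, let $\mb$ be $\Gamma$-admissible, and let the law of $x$ be $\beta$-warm for $\pi$. We can produce a point whose law is within total variation $\zeta\le\frac12$ of that of $\Step(x,\mb)$, with expected query count
\[O\Big(\big(n+\sqrt{n\Gamma}\,L\big)\log^{3/2}\frac{\beta n\Gamma L}\zeta\Big).\]
\end{lemma}
\begin{proof}
Let $w\le\beta$ be the density of $x$ relative to $\pi$, and draw $y\sim\Nor(x,\mb)$. The density of $y$ relative to $\pi*\Nor(0,\mb)$ is $\E_{\pi_y}w$, which is therefore at least $\frac\zeta2$ with probability at least $1-\frac\zeta2$. Given such a $y$, the point $x$ has density $w/\E_{\pi_y}w\le2\beta/\zeta$ relative to $\pi_y$.

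Apply Proposition~\ref{prop:euclid} to $\pi_y$, starting from $x$, with accuracy $\frac\zeta2$. In the coordinates $\mb^{-1/2}x$, the known part has Hessian at least $\id$, and $h_i=f_i/n$ is $(\sqrt\Gamma L/n)$-Lipschitz. Thus $n\kappa=\max(n,\sqrt{n\Gamma}L)$.
\end{proof}

\section{Query complexity in general norms}\label{sec:main}

\subsection{Warm starts}

\begin{theorem}\label{thm:warm}
In the setting of Problem~\ref{prob:main}, suppose we can draw independent points from a $\beta$-warm distribution for $\pi$. There is an algorithm that uses $O(\log d\,\log\frac d\delta)$ such points and samples within total variation $\delta$ of $\pi$, with expected query count
\[\tO\Big(\Big(n+\sqrt n\,\frac G{\sqrt\mu}\Big)\log^3(e\beta)\Big).\]
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:main} with accuracy $\frac\delta2$. It takes $M=\tO(\Delta)$ proximal steps, which we implement by Lemma~\ref{lem:step} with $\zeta=\frac\delta{2M}$. When the earlier steps are exact, the input to a step is $\beta$-warm conditionally on all other variables that the algorithm retains. This input is discarded after the step. So replacing exact steps by approximate ones, from last to first, costs at most $\zeta$ in total variation each time.

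There are $\tO(1)$ steps with $\Gamma=O(\Delta^3)$, each costing $\tO((n+\sqrt nL\Delta^{3/2})\Delta^{3/2})$ queries. There are $\tO(\Delta)$ steps with $\Gamma=O(1)$, each costing $\tO((n+\sqrt nL)\Delta^{3/2})$. Summing gives the bound.
\end{proof}

\subsection{Cold starts}

Recall that $r=\alpha\psi$, where $\psi$ is an LLT and $\alpha$ may be taken as small as we like.

\begin{proposition}\label{prop:init}
For every $T\ge2$, we can draw from a distribution $\rho$ with $\KL\rho\pi\le3L^2/T$ using $O(T\log T)$ expected queries.
\end{proposition}
\begin{proof}
Take $1/\alpha$ to be an integer that is at least $T$. Let $\nu\propto e^{-r}$. The joint density $\hat\nu(x,y):=\nu(x)\cD_x(y)$ has conditionals $\nu_y(x)\propto\exp(\ip xy-(1+\alpha)\psi(x))$. Starting from $x_0\sim\nu$, iterate as follows.
\begin{enumerate}
\item Draw $y\sim\cD_{x_{k-1}}$, and then $x'_k\sim\nu_y$. This makes no queries.
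\item With probability $1-\alpha T$, set $x_k=x'_k$. Otherwise, query a uniformly random $f_i$ at $x'_k$ and define $x_k$ by
\[\nabla\psi(x_k)=\nabla\psi(x'_k)-g,\qquad g:=\frac{\nabla f_i(x'_k)}{(1+\alpha)\alpha T}.\]
\end{enumerate}
Let $\rho_k$ be the law of $x'_k$. Let $\cW_k$ be the minimum of $\E D_\psi(u,x_k)$ over couplings with $u\sim\pi$.

Take an optimal coupling of $u$ and $x_{k-1}$, and draw $y\sim\cD_{x_{k-1}}$. Conditioning on $u$, and using convexity of KL divergence and \eqref{eq:klbreg}, gives
\[\KL{\law(u,y)}{\hat\nu}\le\KL\pi\nu+\cW_{k-1}.\]
Conditioning on $y$ instead, and applying data processing to the $y$-marginals, gives
\[\KL{\law(u,y)}{\hat\nu}\ge\KL{\rho_k}\nu+\E\,\KL{\law(u\mid y)}{\nu_y}.\]
For each $y$, couple $u$ with $x'_k\sim\nu_y$ as in Fact~\ref{fact:transport}. Combining the two bounds,
\begin{equation}\label{eq:gibbs}
(1+\alpha)\E D_\psi(u,x'_k)+\KL{\rho_k}\nu\le\cW_{k-1}+\KL\pi\nu.
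\end{equation}

Since $\psi$ is $\frac1\alpha$-strongly convex, a mirror step satisfies $D_\psi(u,x_k)\le D_\psi(u,x'_k)+\ip g{u-x'_k}+\frac\alpha2\norm g_*^2$. Averaging, and using convexity of $F$,
\begin{equation}\label{eq:mirror}
(1+\alpha)\cW_k\le(1+\alpha)\E D_\psi(u,x'_k)+\E_\pi F-\E_{\rho_k}F+\frac{L^2}{2T}.
\end{equation}
Also, $\KL{\rho_k}\pi=\KL{\rho_k}\nu+\E_{\rho_k}F-\KL\pi\nu-\E_\pi F$. Adding \eqref{eq:gibbs} and \eqref{eq:mirror} thus gives
\begin{equation}\label{eq:rec}
(1+\alpha)\cW_k+\KL{\rho_k}\pi\le\cW_{k-1}+\frac{L^2}{2T}.
\end{equation}

By Fact~\ref{fact:transport} and strong convexity of $r$,
\[\alpha\cW_0\le\KL\pi\nu\le\KL\pi\nu+\KL\nu\pi=\E_\nu F-\E_\pi F\le L\sqrt{2\alpha\cW_0},\]
so $\alpha\cW_0\le2L^2$. Iterating \eqref{eq:rec} gives $\alpha\cW_k\le2L^2(1+\alpha)^{-k}+\frac{L^2}{2T}$, which is at most $\frac{5L^2}{2T}$ at $k_0:=\lceil\log_2T\rceil/\alpha$. Summing \eqref{eq:rec} over the next $1/\alpha$ iterations shows that $\KL{\rho_k}\pi$ has average at most $3L^2/T$ over them. We output $x'_k$ for a uniformly random one of these iterations, and conclude by convexity. Each iteration makes $\alpha T$ queries in expectation.
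\end{proof}

\begin{theorem}\label{thm:cold}
In the setting of Problem~\ref{prob:main}, with no warm start, there is an algorithm that samples within total variation $\delta$ of $\pi$, with expected query count
\[\tO\Big(\Big(n+n^{1/8}\Big(\frac G{\sqrt\mu}\Big)^{7/4}\Big)\delta^{-3/4}\Big).\]
\end{theorem}
\begin{proof}
Let $T:=(n+n^{1/8}L^{7/4})\delta^{-3/4}$, and let $\rho$ be given by Proposition~\ref{prop:init}. At accuracy $\frac\delta2$, Theorem~\ref{thm:warm} uses $m=\tO(1)$ starting points, where $m$ does not depend on $\beta$. Put $\zeta:=\frac\delta{2m}$.

We have $\E_\rho(\log\frac{d\rho}{d\pi})_+\le1+3L^2/T$. By Markov's inequality, $\log\frac{d\rho}{d\pi}\le(1+3L^2/T)/\zeta$ outside a set of $\rho$-measure at most $\zeta$. Removing that set shows that $\rho$ is within total variation $\zeta$ of a $\beta$-warm distribution, with
\[\Delta=\tO\Big(1+\frac{L^2}{T\delta}\Big)=\tO\Big(\max\big(1,L^2/n\big)^{1/8}\delta^{-1/4}\Big)\]
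whenever $T\le L^2$. If $T>L^2$, use instead the bound $\E_\rho[\log\frac{d\rho}{d\pi};\,\frac{d\rho}{d\pi}\ge e^2]\le2\KL\rho\pi$, which follows from $w\log w-w+1\ge\frac12w\log w$ for $w\ge e^2$. Markov's inequality then gives the same estimate of $\Delta$.

Run the algorithm of Theorem~\ref{thm:warm} on $m$ independent draws from $\rho$. The total error is at most $\frac\delta2+m\zeta=\delta$. The expected query count is $\tO(T+(n+\sqrt nL)\Delta^3)$, which is $\tO(T)$ in each of the cases $n\le L^2$ and $n>L^2$.
\end{proof}

\section{Conclusion}

Given warm starts, the choice of norm affects the worst-case query complexity of Problem~\ref{prob:main} by at most polylogarithmic factors over the Euclidean problem. We end with two questions.

\paragraph{The cold-start exponent.} For $n=1$ and constant accuracy, the optimal exponent of $L$ lies in $[1,\frac74]$. A Euclidean subroutine with a milder dependence on warmness would lower the upper end. Reaching $1$ would also require avoiding the factor $\Delta^3$ in Lemma~\ref{lem:key}, perhaps by updating the ellipsoid while the particle moves. We also do not know a subquadratic cold-start bound for general norms that is polylogarithmic in $\frac1\delta$.

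\paragraph{Running time.} We have counted only queries. Our algorithms also invert Hessians of $r$ and integrate a known Hamiltonian flow, and the cold start samples from explicit logconcave densities. It would be useful to bound this work for the standard $\ell_p$ and Schatten-$p$ regularizers.

\appendix

\section{Lower bound}\label{app:lb}

We adapt the classical hidden-sign instance of nonsmooth optimization \cite{NY83}.

\begin{proposition}
Let $L\ge10$ and $d=\lfloor L/10\rfloor$. Without a warm start, any algorithm that solves Problem~\ref{prob:main} in $\ell_2$ with $n=1$ to total variation $\frac1{10}$ makes $\Omega(L)$ expected queries on some instance.
\end{proposition}
\begin{proof}
Let $r=\frac12|x|^2$ and $F(x)=L\max_j\sigma_jx_j$, where $\sigma\in\{\pm1\}^d$ is uniformly random. Since $\E_\pi[x+\nabla F(x)]=0$, symmetry gives $\E_\pi[\sigma_jx_j]=-L/d\le-10$. Also $\Var_\pi x_j\le1$ by Fact~\ref{fact:bl}. By Chebyshev's inequality, $\sigma_jx_j\ge0$ has probability at most $0.01$ under $\pi$. The negated signs of the algorithm's output therefore recover $\sigma$ with expected error fraction at most $0.11$.

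To answer a query $x$, reveal the signs $\sigma_j$ in order of decreasing $|x_j|$, stopping at the first $j$ with $\sigma_jx_j\ge0$, if there is one. The revealed signs determine $F(x)$ and a subgradient. Each previously hidden sign stops the scan with probability at least $\frac12$, so a query reveals at most two new signs in expectation. The hidden signs remain uniform. An algorithm with $q$ expected queries thus has expected error fraction at least $\frac12(1-2q/d)$. This forces $q\ge0.39\,d$.
\end{proof}

\section{Deferred proof from Section~\ref{sec:prelims}}\label{app:smooth}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
The conjugate $r^*$ is finite and $1$-smooth in $\norm\cdot_*$. Let $r_\epsilon$ be the conjugate of $r^*+\frac\epsilon2|\cdot|^2$, which is a Moreau envelope of $r$. It is strongly convex, and it increases pointwise to $r$ as $\epsilon\downarrow0$. Normalize $F(0)=0$. Then $e^{-F-r}\le e^{-F-r_\epsilon}$, and by dominated convergence,
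\[\frac{\int e^{-F-r_\epsilon}}{\int e^{-F-r}}\le1+\frac{\int e^{L\norm x}(e^{-r_\epsilon}-e^{-r})}{\int e^{-L\norm x-r}}\longrightarrow1,\]
uniformly in $F$. It therefore suffices to construct $\psi$ so that $\alpha\psi-r_\epsilon$ has small oscillation.

Convolve $r^*$ with a smooth symmetric density whose support is small enough that $r^*$ changes by at most $\epsilon$ everywhere. Add $\frac\epsilon2|\cdot|^2$, and call the result $\varphi_0$. Then $|\varphi_0^*-r_\epsilon|\le\epsilon$. For small $\epsilon$, the function $\varphi_0$ is $2$-smooth in $\norm\cdot_*$, and $\epsilon\id\preceq\nabla^2\varphi_0\preceq H\id$ for some $H$ that depends only on the norm.

Let $\psi$ be the LLT of $\varphi(y):=\varphi_0(\alpha y)/\alpha$, which is $2\alpha$-smooth in $\norm\cdot_*$. By \cite[Lemmas 5 and 6]{GLLST23b}, the LLT of an $a$-smooth function is $\frac1a$-strongly convex in the dual norm, and the LLT of an $a$-strongly convex function is $\frac1a$-smooth. So $\alpha\psi$ is $\frac12$-strongly convex in $\norm\cdot$ and has bounded Hessian. It is smooth because it is a multiple of a finite LLT.

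Finally, $e^{\psi(x)}=\alpha^{-d}\int\exp((\ip xy-\varphi_0(y))/\alpha)\,dy$. Bound the exponent above and below by quadratics centered at its maximizer. This shows that the integral lies between $(2\pi\alpha/H)^{d/2}$ and $(2\pi\alpha/\epsilon)^{d/2}$ times $e^{\varphi_0^*(x)/\alpha}$. Hence $\alpha\psi-r_\epsilon$ has oscillation at most $2\epsilon+\frac{\alpha d}2\log\frac H\epsilon$. Choose $\epsilon$ small, and then $\alpha$ small.
\end{proof}

\end{document}
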